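\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\sF{{\mathfrak F}}
\def\sJ{{\mathfrak J}}
\def\sP{{\mathfrak P}}
\def\sQ{{\mathfrak Q}}
\def\sn{{\mathfrak n}}
\def\sk{{\mathfrak k}}
\def\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Darboux transformations and the Pad\'e conjecture]
{Iterated Darboux transformations of Jacobi matrices\\ and the Pad\'e conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be the function associated with a bounded monic Jacobi matrix, and let $\sF$ arise from $F$ by $d$ Christoffel and Geronimus transformations. We prove that the diagonal Pad\'e approximants of $\sF$ converge near $\infty$ exactly when the Darboux coefficients are bounded. Whether they are bounded or not, a subsequence with gaps at most $d+1$ converges near $\infty$.

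For one transformation and a measure on $[-1,1]$ we find the best constant. If the shift is $0$, then one of any $k$ consecutive approximants has all its poles in $[-\sec\frac{\pi}{2k},\sec\frac{\pi}{2k}]$. Hence the Baker--Gammel--Wills conjecture is true for these functions. For every other shift in $(-1,1)$ it is false, and the counterexamples are real algebraic functions with real branch points.
\end{abstract}
\maketitle

\section{Introduction}

Consider a probability measure $\sigma$ on $[-1,1]$ with infinitely many points in its support. Its monic orthogonal polynomials $P_n$ and the polynomials $Q_n$ of the second kind are the solutions of
\begin{equation}\label{rec}
\lambda y_n=y_{n+1}+b_ny_n+c_{n-1}y_{n-1},\quad n\ge1,
\end{equation}
that start with $P_0=1$, $P_1=\lambda-b_0$ and $Q_0=0$, $Q_1=1$. The numbers $b_n\in\dR$ and $c_n>0$ make up the monic Jacobi matrix
\[
J=\begin{pmatrix}
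b_0&1&&\\
c_0&b_1&1&\\
&c_1&b_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\]
By Markov's theorem, the diagonal Pad\'e approximants $-Q_n/P_n$ of
\[
F(\lambda)=\int\frac{d\sigma(t)}{t-\lambda}
\]
converge locally uniformly in $\wh\dC\setminus[-1,1]$, where $\wh\dC=\dC\cup\{\infty\}$.

A {\it Darboux transformation with shift $x$} splits $J-x$ into two triangular factors and interchanges them~\cite{BM04}. Depending on the order of the factors, it replaces $F$ by the {\it Christoffel transform} or the {\it Geronimus transform}
\begin{equation}\label{CG}
\sF_C(\lambda)=(\lambda-x)F(\lambda)+1,\qquad
\sF_G(\lambda)=\frac{F(\lambda)-s_{-1}}{\lambda-x},
\end{equation}
where $s_{-1}$ is a parameter. Derevyagin and Derkach~\cite{DD11} showed, for $x=0$, that the factorizations always exist in block form. Building on~\cite{DD09}, they proved in~\cite[Theorems 6.3 and 6.9]{DD11} that the diagonal approximants of $\sF_C$ or $\sF_G$ converge locally uniformly outside $[-1-\varepsilon,1+\varepsilon]$, for some $\varepsilon\ge0$, if and only if the triangular factor is bounded.

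Boundedness can fail. It does so for a $2$-periodic matrix~\cite[Section 7.2]{DD11}, and for Stahl's weight $(t-\cos\pi\alpha)/\sqrt{1-t^2}$ with irrational $\alpha$, see~\cite{St98,De15}. Derevyagin~\cite{De15} identified boundedness with definitizability of the transformed operator, and asked for an extension of the theory to measures with several sign changes. Boundedness for nonreal shifts is studied in~\cite{BD23}.

When the whole sequence diverges, one looks for subsequences. The {\it Pad\'e conjecture} of Baker, Gammel and Wills~\cite{BGW} concerns a function that is holomorphic at $\infty$ and meromorphic outside a closed disc. It asserts that a subsequence of the diagonal approximants converges locally uniformly outside that disc and the poles. It holds for rational perturbations of Markov functions under the assumptions of~\cite{Go75,Ra77}, and for hyperelliptic functions in general position~\cite{Su00}. It was disproved by Lubinsky~\cite{Lu03} and, for holomorphic functions, by Buslaev~\cite{Bu02}. Both examples have nonreal coefficients. The {\it local form} of the conjecture asks only for convergence in some neighborhood of $\infty$. As far as we know, it is open; see~\cite[Section 1]{Lu03}.

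We extend the theorem of Derevyagin and Derkach to any number of transformations, and we determine what remains true without the boundedness hypothesis.
\begin{enumerate}
\item Let $\sF$ be obtained by $d$ transformations with arbitrary complex shifts from any bounded complex Jacobi matrix. The boundedness criterion continues to hold (Theorem~\ref{criterion}). With no hypothesis at all, a subsequence with gaps at most $d+1$ converges in a neighborhood of $\infty$ (Theorem~\ref{local}), and $d+1$ is optimal. So the local form of the conjecture holds for every function $r_1F+r_2$ with rational $r_1,r_2$ that is holomorphic at $\infty$. This covers any number of sign changes.
\item In the setting of~\cite{DD11}, one may take $\varepsilon=\sec\frac{\pi}{2k}-1$ along a subsequence with gaps at most $k$, and this value is optimal (Theorem~\ref{sharp}). Consequently $\varepsilon=0$ is always attained along a subsequence, and the Pad\'e conjecture holds (Corollary~\ref{BGWtrue}).
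\item For every $x$ with $0<|x|<1$ the Pad\'e conjecture fails for $\sF_C$ and $\sF_G$ with a suitable $\sigma$ (Theorem~\ref{BGWfalse}). We know of no earlier counterexample among Cauchy transforms of real measures on an interval. The use of period three in our construction follows Buslaev's example.
\end{enumerate}

Section~2 fixes notation. Section~3 introduces the Darboux coefficients of an iterated transformation and bounds them along a subsequence, and Section~4 derives the convergence theorems. Section~5 treats a single transformation. Section~6 contains the examples that prove sharpness and an explicit counterexample to the Pad\'e conjecture.

\section{Preliminaries}

\subsection{Bounded Jacobi matrices}
Positivity is not used until Section~5. We assume only that $b_n,c_n\in\dC$ satisfy
\[
|b_n|\le M,\qquad 0<|c_n|\le M^2 .
\]
For a measure on $[-1,1]$ one can take $M=1$. It follows from~\eqref{rec} that
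\begin{equation}\label{wronsk}
P_nQ_{n+1}-P_{n+1}Q_n=h_n:=c_0\cdots c_{n-1}\ne0,
\end{equation}
and that the ratios $w_n=P_{n+1}/P_n$ satisfy
\begin{equation}\label{ric}
w_0=\lambda-b_0,\qquad w_{n+1}=\lambda-b_{n+1}-\frac{c_n}{w_n}.
\end{equation}
By induction, $|w_n-\lambda|\le 3M/2$ for $|\lambda|\ge4M$, so that
\begin{equation}\label{west}
\tfrac12|\lambda|\le|w_n(\lambda)|\le\tfrac32|\lambda|,\quad |\lambda|\ge4M.
\end{equation}
The function associated with $J$ is
\[
F=-\lim_{n\to\infty}\frac{Q_n}{P_n}=-\sum_{j\ge0}\frac{h_j}{P_jP_{j+1}},\quad |\lambda|\ge 4M.
\]
The remainders $R_n=P_nF+Q_n=-P_n\sum_{j\ge n}h_j/(P_jP_{j+1})$ have the expansion
\begin{equation}\label{Rexp}
R_n(\lambda)=-h_n\lambda^{-n-1}+O(\lambda^{-n-2}).
\end{equation}
In particular, $F$ is not rational. Summing a geometric series, we get from~\eqref{west}
\begin{equation}\label{PRest}
|P_n(\lambda)|\ge(2M)^n,\qquad |R_n(\lambda)|\le M^{-1}(M/2)^n,\quad |\lambda|\ge4M.
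\end{equation}

\subsection{Normal indices and generalized Jacobi matrices}
We need some standard facts, see~\cite[Chapter 2]{NS} and~\cite[Section 2]{DD11}. As in~\cite{DD11}, Gothic letters refer to the transformed function.

Let $\sF$ be nonrational, holomorphic at $\infty$, and equal to zero there. Denote by $V_n$ the space of pairs of polynomials $(q,p)$ with
\[
\deg q\le n,\qquad q\sF+p=O(\lambda^{-n-1}).
\]
The diagonal approximant is $\sF^{[n/n]}=-p/q$ for any nonzero $(q,p)\in V_n$. The index $n$ is {\it normal} if $V_n$ contains no nonzero pair with $\deg q<n$. In that case $V_n$ is spanned by a pair $(\sP_n,\sQ_n)$ of coprime polynomials, with $\sP_n$ monic of degree $n$. At any other index the approximant repeats the preceding one. Diagonal approximants commute with affine changes of the variable and of the function.

Let $0=\sn_0<\sn_1<\dots$ be the normal indices and put $\sk_j=\sn_{j+1}-\sn_j$. Then
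\begin{equation}\label{Pfrac}
\sP_{\sn_{j+1}}={\mathfrak p}_j\sP_{\sn_j}-{\mathfrak c}_{j-1}\sP_{\sn_{j-1}},\quad j\ge1,
\end{equation}
where ${\mathfrak p}_j$ is monic of degree $\sk_j$ and ${\mathfrak c}_{j-1}\ne0$; we put ${\mathfrak p}_0=\sP_{\sn_1}$. The {\it monic generalized Jacobi matrix} $\sJ$ of $\sF$ represents multiplication by $\lambda$ in the basis $\lambda^i\sP_{\sn_j}$, $0\le i<\sk_j$. It is block tridiagonal with blocks of sizes $\sk_j$. Up to sign, its nonzero entries are the coefficients of the ${\mathfrak p}_j$ and the numbers ${\mathfrak c}_j$. For normal $n$, the characteristic polynomial of its leading $n\times n$ block is $\sP_n$.

\section{Iterated Darboux transformations}

\subsection{The Darboux coefficients}
\begin{defn}
Let $A$ and $D$ be monic polynomials of degrees $a$ and $g$, with $d:=a+g\ge1$, and let $B$ be a polynomial such that
\begin{equation}\label{ABD}
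\sF=\frac{AF+B}{D}
\end{equation}
vanishes at $\infty$. We call $\sF$ a {\it Darboux transform of $F$ of order $d$}.
\end{defn}

Up to normalization, $a$ Christoffel and $g$ Geronimus transformations, taken in any order, produce such a function. Every function $r_1F+r_2$ with rational $r_1\not\equiv0$ and $r_2$ that is holomorphic at $\infty$ has the form~\eqref{ABD}, up to an additive and a multiplicative constant. From now on we enlarge $M$, if necessary, so that the zeros of $AD$ lie in the disc $|\lambda|\le M$.

Put $E_j=(P_j,Q_j)$ and
\[
\cM=\{(Aq,\,Bq+Dp):\ q,p\in\dC[\lambda]\}\subset\dC[\lambda]^2 .
\]
This submodule is the range of a triangular polynomial matrix with determinant $AD$. Hence it has codimension $d$ and contains $AD\cdot\dC[\lambda]^2$. The next statement is a form of the Christoffel--Uvarov formula~\cite{Uv69}.

\begin{prop}\label{connection}
An index $n\ge g$ is normal for $\sF$ if and only if no nontrivial linear combination of $E_{n-g},\dots,E_{n+a-1}$ belongs to $\cM$. For normal $n\ge g$ there are unique numbers $\gamma_1^{(n)},\dots,\gamma_d^{(n)}$ such that
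\[
(\wh P_n,\wh Q_n):=E_{n+a}+\sum_{j=1}^d\gamma_j^{(n)}E_{n+a-j}\in\cM .
\]
Moreover,
\begin{equation}\label{error}
A\sP_n=\wh P_n,\qquad \sF-\sF^{[n/n]}=\frac AD\Bigl(F+\frac{\wh Q_n}{\wh P_n}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\deg q\le n$ and expand $Aq=\sum_{j\le n+a}f_jP_j$. Then
\[
D(q\sF+p)=\sum_j f_jR_j+\Bigl(Bq+Dp-\sum_j f_jQ_j\Bigr).
\]
By~\eqref{Rexp}, this is $O(\lambda^{g-n-1})$ exactly when the polynomial in parentheses is zero and $f_j=0$ for $j<n-g$. So the injective map $(q,p)\mapsto(Aq,Bq+Dp)$ sends $V_n$ onto $\cM\cap\spn\{E_{n-g},\dots,E_{n+a}\}$. Since $f_{n+a}$ is the coefficient of $\lambda^n$ in $q$, all the assertions follow.
\end{proof}

We call the numbers $\gamma_j^{(n)}$ the {\it Darboux coefficients}.

\begin{rem}\label{onestep}
For the functions~\eqref{CG}, the module $\cM$ consists of the pairs $(u,v)$ with $u(x)=0$, respectively with $v(x)+s_{-1}u(x)=0$. Put
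\begin{equation}\label{ydef}
\begin{aligned}
&y_n=P_n(x),&& n'=n&&\text{for }\sF_C,\\
&y_n=Q_n(x)+s_{-1}P_n(x),&& n'=n+1&&\text{for }\sF_G .
\end{aligned}
\end{equation}
Then $n'$ is normal exactly when $y_n\ne0$, and $\gamma_1^{(n')}=-y_{n+1}/y_n$. For $x=0$, boundedness of these ratios is the condition of~\cite[Theorems 6.1 and 6.8]{DD11}, up to the sign of $s_{-1}$. It is shown there to be equivalent to boundedness of the triangular factor.

The coefficients have a similar meaning for $d>1$. Suppose, for instance, that $D=1$ and all indices are normal. Define triangular matrices $L$, $U$ by $(P_n)=L(\sP_n)$ and $(A\sP_n)=U(P_n)$. Then $A(J)=LU$ and $A(\sJ)=UL$, and the band of $U$ in row $n$ is $(\gamma_d^{(n)},\dots,\gamma_1^{(n)},1)$.
\end{rem}

\subsection{A bound along a subsequence}
For $d=1$ the next theorem is immediate from~\eqref{rec}, because two consecutive ratios $y_{n+1}/y_n$ cannot both be large. For $d>1$ the coefficients are quotients of $d\times d$ determinants, which may all be small, and no lower bound for $|c_n|$ is available. We therefore work with subspaces in place of determinants.

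\begin{thm}\label{window}
There is a constant $K_d\ge1$, depending only on $d$, with the following property. Among any $d+1$ consecutive integers not less than $g$ there is a normal index $n$ such that
\begin{equation}\label{gbound}
|\gamma_j^{(n)}|\le K_dM^j,\quad j=1,\dots,d.
\end{equation}
\end{thm}

\begin{proof}
Rescaling $\lambda$, we may assume that $M=1$. Put $N=3d$ and let $e_0,\dots,e_N$ be the standard basis of $\dC^{N+1}$. Call a tuple $(T,z,X_0,\dots,X_d)$ {\it admissible} if it has the following properties.
\begin{enumerate}
\item[(a)] $T$ is an operator in $\dC^{N+1}$ with $\|T\|\le3$, $Te_0=Te_N=0$, and $Te_j-e_{j+1}\in\spn\{e_{j-1},e_j\}$ for $0<j<N$.
\item[(b)] $X_0\supset\dots\supset X_d$ are subspaces with $X_m\subset\spn\{e_m,\dots,e_N\}$ and $\dim X_m=N-m+1-d$.
\item[(c)] $z\in X_d$, $z_N=1$ and $\|z\|\le4^d$.
\item[(d)] $T(f-f_Nz)\in X_{m-1}$ whenever $f\in X_m$ and $1\le m\le d$.
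\end{enumerate}
These conditions are closed, so the admissible tuples form a compact subset of a product of Euclidean spaces and Grassmannians. Let $\pi_m$ be the coordinate projection of $X_m$ to $\spn\{e_{m+d},\dots,e_N\}$. It acts between spaces of equal dimension.

{\it Step 1. For every admissible tuple, some $\pi_m$ is invertible.}
By the degree of a nonzero vector we mean the index of its last nonzero coordinate. Let $\Pi_m\subset\{m,\dots,N\}$ be the set of degrees of nonzero vectors of $X_m$. It has $\dim X_m$ elements. Hence, by (b), $\Pi_{m-1}$ is obtained from $\Pi_m$ by adding exactly one element. By (a) and (d),
\begin{equation}\label{shift}
j\in\Pi_m,\ j<N\quad\Longrightarrow\quad j+1\in\Pi_{m-1}\qquad(1\le m\le d).
\end{equation}
The number of integers between $\min\Pi_m$ and $N$ that are missing from $\Pi_m$ equals
\[
\nu_m=m+d-\min\Pi_m\in\{0,\dots,d\}.
\]
Suppose that $m\ge1$ and $\nu_m>0$. By~\eqref{shift}, the smallest missing integer belongs to $\Pi_{m-1}$, so it is the added element. Thus $\min\Pi_{m-1}=\min\Pi_m$ and $\nu_{m-1}=\nu_m-1$. Since $\nu_d\le d$, it follows that $\nu_m=0$ for some $m\in\{0,\dots,d\}$. For this $m$ every nonzero vector of $X_m$ has degree at least $m+d$, and $\pi_m$ is invertible.

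{\it Step 2. A uniform bound.}
The tuples for which some $\pi_m$ is invertible with $\|\pi_m^{-1}\|<K$ form an open subset of the admissible tuples. These subsets increase with $K$ and, by Step~1, cover a compact set. So one of them, say for $K=K_d\ge1$, contains every admissible tuple.

{\it Step 3. The tuple attached to $\sF$.}
Let the given integers be $n_0,\dots,n_0+d$ and put $l=n_0-g\ge0$. For $f\in\dC^{N+1}$ write $E(f)=\sum_jf_jE_{l+j}$. Define
\begin{gather*}
Te_0=Te_N=0,\qquad Te_j=e_{j+1}+b_{l+j}e_j+c_{l+j-1}e_{j-1}\quad(0<j<N),\\
X_m=\{f\in\spn\{e_m,\dots,e_N\}:\ E(f)\in\cM\},\qquad z=(AD)(T)\,e_{2d}.
\end{gather*}
Property (a) is clear. By~\eqref{rec}, $E(Tf)=\lambda E(f)$ whenever $f_0=f_N=0$. The vector $z$ lies in $\spn\{e_d,\dots,e_N\}$, has $z_N=1$, and is obtained from $e_{2d}$ by applying $d$ factors of norm at most $4$. Also $E(z)=AD\cdot E_{l+2d}\in\cM$. This proves (c), and (d) follows because $\lambda\cM\subset\cM$.

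In (b) only the dimension needs proof. By~\eqref{wronsk}, any two consecutive $E_j$ generate $\dC[\lambda]^2$ as a module. Since $AD\cdot\dC[\lambda]^2\subset\cM$, the vectors
\[
\lambda^iE_{l+j}=E(T^ie_j),\qquad 0\le i<d,\quad j\in\{m+d-1,\,m+d\},
\]
span $\dC[\lambda]^2$ modulo $\cM$. Each of these $T^ie_j$ lies in $\spn\{e_m,\dots,e_N\}$. So $E$ maps this span onto the $d$-dimensional space $\dC[\lambda]^2/\cM$, and the kernel $X_m$ has the required dimension.

Now choose $m$ with $\|\pi_m^{-1}\|<K_d$ and put $n=n_0+m$. By Proposition~\ref{connection}, the injectivity of $\pi_m$ means that $n$ is normal. The numbers $\gamma_j^{(n)}$ are coordinates of $\pi_m^{-1}e_{m+d}$, which gives~\eqref{gbound}.
\end{proof}

\section{Convergence of Pad\'e approximants near infinity}

Throughout this section $\sF$ is a Darboux transform of order $d$.

\begin{lem}\label{conv}
Let $K\ge1$ and $\rho=(4K+2)M$. Let $\cN$ be an infinite set of normal indices $n\ge g$ with $|\gamma_j^{(n)}|\le KM^j$ for $j=1,\dots,d$. Then
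\begin{equation}\label{ratio}
\frac12\le\Bigl|\frac{A\sP_n}{P_{n+a}}\Bigr|\le\frac32\quad\text{for }|\lambda|\ge\rho,\ n\in\cN,
\end{equation}
and $\sup_{|\lambda|\ge\rho}|\sF-\sF^{[n/n]}|=O(4^{-n})$ for $n\in\cN$.
\end{lem}

\begin{proof}
By~\eqref{west}, for $|\lambda|\ge\rho$ we have
\[
\Bigl|\frac{\wh P_n}{P_{n+a}}-1\Bigr|\le K\sum_{j\ge1}\Bigl(\frac{2M}{\rho}\Bigr)^j=\frac12 ,
\]
which is~\eqref{ratio}. In particular, $\sF^{[n/n]}$ has no poles there. By~\eqref{error},
\[
\sF-\sF^{[n/n]}=\frac AD\cdot\frac{R_{n+a}+\sum_j\gamma_j^{(n)}R_{n+a-j}}{\wh P_n}.
\]
By~\eqref{PRest} and~\eqref{ratio}, this is $O(4^{-n})$ on the circle $|\lambda|=\rho$. The maximum principle extends the estimate to the exterior.
\end{proof}

\begin{thm}\label{local}
Let $\rho_d=4K_d+2$. There is a set $\cN$ of normal indices that meets every block of $d+1$ consecutive integers not less than $g$, and for which
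\[
\sup_{|\lambda|\ge\rho_dM}\bigl|\sF(\lambda)-\sF^{[n/n]}(\lambda)\bigr|=O(4^{-n}),\quad n\in\cN .
\]
\end{thm}

\begin{proof}
Take the indices that satisfy~\eqref{gbound}, and apply Theorem~\ref{window} and Lemma~\ref{conv}.
\end{proof}

The radius $\rho_dM$ does not depend on $B$, and thus not on the parameters of the Geronimus transformations. The number $d+1$ cannot be reduced, see Section~\ref{exgap}.

\begin{cor}
Let $F$ be the Cauchy transform of a positive measure with compact support in $\dR$, and let $r_1,r_2$ be complex rational functions. If $r_1F+r_2$ is holomorphic at $\infty$, then a subsequence of its diagonal Pad\'e approximants converges to it uniformly in a neighborhood of $\infty$.
\end{cor}

\begin{proof}
If $r_1F+r_2$ is rational, it coincides with its approximants of high order. Otherwise it reduces to the form~\eqref{ABD}.
\end{proof}

We turn to the whole sequence. By Remark~\ref{onestep}, the equivalence of (i) and (ii) below is the criterion of~\cite{DD11} when $d=1$ and $\sigma$ is positive. For tridiagonal $\sJ$, the link between (ii)--(iv) belongs to the theory of complex Jacobi matrices~\cite{Be01}.

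\begin{thm}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] the Darboux coefficients $\gamma_j^{(n)}$ are bounded;
\item[(ii)] $\sF^{[n/n]}\to\sF$ uniformly in a neighborhood of $\infty$;
\item[(iii)] the poles of all the approximants $\sF^{[n/n]}$ lie in a bounded set;
\item[(iv)] the generalized Jacobi matrix $\sJ$ of $\sF$ is bounded in $\ell^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{conv} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. The poles are eigenvalues of truncations of $\sJ$, so (iv)$\Rightarrow$(iii).

(iii)$\Rightarrow$(i). Choose $\rho\ge4M$ so that no $\sP_n$ vanishes in $\Omega=\{|\lambda|>\rho\}\cup\{\infty\}$. Suppose that $\Gamma_n=\max_j|\gamma_j^{(n)}|\to\infty$ along a subsequence. By~\eqref{west}, the functions $\lambda^jP_{n+a-j}/P_{n+a}$, $1\le j\le d$, are holomorphic and uniformly bounded in $\Omega$, and they equal $1$ at $\infty$. Passing to a further subsequence, we may assume that they converge locally uniformly to functions $u_j$, and that $\gamma_j^{(n)}/\Gamma_n\to\gamma_j$. Then
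\[
\frac{A\sP_n}{\Gamma_nP_{n+a}}\to\sum_{j=1}^d\gamma_j\lambda^{-j}u_j(\lambda).
\]
The limit vanishes at $\infty$. It does not vanish identically, since $u_j(\infty)=1$ and $\max_j|\gamma_j|=1$. The functions on the left have no zeros in $\Omega$, and this contradicts Hurwitz's theorem.

(i)$\Rightarrow$(iv). By Theorem~\ref{window}, $\sk_j\le d+1$ for large $j$, so $\sJ$ is a band matrix. By~\eqref{west} and~\eqref{ratio}, there is $\rho$ such that for large $j$ the functions $\sP_{\sn_{j+1}}/\sP_{\sn_j}$ are holomorphic in $\rho\le|\lambda|<\infty$ and uniformly bounded on $|\lambda|=\rho$. By~\eqref{Pfrac}, their Laurent expansions begin with ${\mathfrak p}_j(\lambda)-{\mathfrak c}_{j-1}\lambda^{-\sk_{j-1}}$. Cauchy's inequalities now show that the entries of $\sJ$ are bounded.
\end{proof}

\section{One transformation and the Pad\'e conjecture}

In this section $\sigma$ is again a probability measure on $[-1,1]$, the shift $x$ lies in $(-1,1)$, the parameter $s_{-1}$ is real, and $\sF$ is one of the functions~\eqref{CG}. With $y_n$ and $n'$ as in~\eqref{ydef}, put $\tau_n=y_{n+1}/y_n\in\dR\cup\{\infty\}$. Then
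\begin{equation}\label{tau}
\tau_{n+1}=x-b_{n+1}-\frac{c_n}{\tau_n},\quad n\ge0 .
\end{equation}
If $\tau_n\ne\infty$, then $n'$ is normal. The poles of $\sF^{[n'/n']}$ are then the zeros of the quasi-orthogonal polynomial
\[
S_n=P_{n+1}-\tau_nP_n,
\]
except that for $\sF_C$ the zero at $x$ is omitted. These zeros carry a probability measure $\sigma_n$ that has the same moments as $\sigma$ up to order $2n$, and whose Cauchy transform is $-(Q_{n+1}-\tau_nQ_n)/S_n$, see~\cite[Chapter 1, \S4]{Akh}. By~\eqref{error},
\begin{equation}\label{quad}
\sF_C^{[n'/n']}=\int\frac{(t-x)\,d\sigma_n(t)}{t-\lambda},\qquad
\sF_G^{[n'/n']}=\frac1{\lambda-x}\Bigl(\int\frac{d\sigma_n(t)}{t-\lambda}-s_{-1}\Bigr).
\end{equation}

The zeros of $P_n$ lie in $(-1,1)$ and cut $\dR$ into $n+1$ intervals. The function $w_n$ maps each of them onto $\dR$, and $w_n'\ge1$. For $R>1$ we have
\begin{equation}\label{order}
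w_n(-R)<w_n(-1)<0<w_n(1)<w_n(R).
\end{equation}
Call $n$ {\it $R$-regular} if $\tau_n\ne\infty$ and all zeros of $S_n$ lie in $[-R,R]$. Since these zeros solve $w_n(\lambda)=\tau_n$,
\begin{equation}\label{regular}
n\text{ is $R$-regular}\iff w_n(-R)\le\tau_n\le w_n(R).
\end{equation}
Conditions of this kind, for a single $n$, are familiar from quadrature rules with a prescribed node~\cite{BCV}. Our concern is how they interact for consecutive $n$.

\subsection{The central shift}

\begin{prop}\label{run}
Let $x=0$ and $R=\sec\theta$, where $0<\theta<\pi/2$. If $k$ consecutive indices fail to be $R$-regular, then $k\theta<\pi/2$.
\end{prop}

\begin{proof}
Define $\kappa_n>0$ by the cross-ratio
\[
\kappa_n^2=\frac{\bigl(w_n(R)-w_n(1)\bigr)\bigl(w_n(-1)-w_n(-R)\bigr)}
{\bigl(w_n(1)-w_n(-R)\bigr)\bigl(w_n(R)-w_n(-1)\bigr)} .
\]
By~\eqref{order}, $\kappa_n<1$. Fix $n$ and put $\phi=-c_n/w_n$. Again by~\eqref{order}, the numbers
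\[
u=\phi(R)-\phi(1),\qquad v=\phi(-1)-\phi(-R),\qquad \ell=\phi(-R)-\phi(R)
\]
are positive. Put $\xi=u/(u+\ell)$ and $\eta=v/(v+\ell)$. The invariance of the cross-ratio and the identity $w_{n+1}=\lambda-b_{n+1}+\phi$ give
\begin{equation}\label{kappa}
\kappa_n^2=\xi\eta,\qquad
\kappa_{n+1}^2=\frac{R-1+u}{R+1-\ell-u}\cdot\frac{R-1+v}{R+1-\ell-v},
\end{equation}
and both denominators are positive. Since $\kappa_0=\frac{R-1}{R+1}$, it follows that $\kappa_n\ge\frac{R-1}{R+1}=\tan^2\frac\theta2$ for all $n$. We can therefore write
\begin{equation}\label{psi}
\kappa_n=\tan\frac\theta2\,\tan\psi_n,\qquad \frac\theta2\le\psi_n<\frac\pi2-\frac\theta2 .
\end{equation}

Suppose that neither $n$ nor $n+1$ is $R$-regular. By~\eqref{regular} for $n$, the number $\phi_*=-c_n/\tau_n$ lies between $\phi(R)$ and $\phi(-R)$. Since $\tau_{n+1}=\phi_*-b_{n+1}$, condition~\eqref{regular} for $n+1$ shows that $\phi_*-\phi(R)>R$ or $\phi(-R)-\phi_*>R$. In both cases $\ell>R$. Hence
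\[
u>\frac{R\xi}{1-\xi},\qquad u+\ell>\frac{R}{1-\xi}.
\]
It follows that $(R+1)\xi<1$ and
\[
\frac{R-1+u}{R+1-\ell-u}>\frac{R-1+\xi}{1-(R+1)\xi}.
\]
The same holds for $v$ and $\eta$. Because $\xi+\eta\ge2\kappa_n$, we have
\begin{gather*}
(R-1+\xi)(R-1+\eta)\ge(R-1+\kappa_n)^2,\\
\bigl(1-(R+1)\xi\bigr)\bigl(1-(R+1)\eta\bigr)\le\bigl(1-(R+1)\kappa_n\bigr)^2 .
\end{gather*}
So~\eqref{kappa} yields
\[
\kappa_{n+1}>\frac{R-1+\kappa_n}{1-(R+1)\kappa_n},\qquad 1-(R+1)\kappa_n>0 .
\]
Now $R-1=\tan\frac\theta2\tan\theta$ and $(R+1)\tan\frac\theta2=\tan\theta$. By the addition formula for the tangent, the last display says that $\psi_{n+1}>\psi_n+\theta$.

Along $k$ consecutive indices that are not $R$-regular, $\psi_n$ thus increases by at least $(k-1)\theta$. By~\eqref{psi}, $(k-1)\theta<\pi/2-\theta$.
\end{proof}

\begin{thm}\label{sharp}
Let $x=0$, let $\sF$ be $\sF_C$ or $\sF_G$, and let $k\ge2$. Put
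\[
\varrho_k=\sec\frac{\pi}{2k}.
\]
Among any $k$ consecutive positive integers there is a normal index $n$ such that all poles of $\sF^{[n/n]}$ lie in $[-\varrho_k,\varrho_k]$. These approximants converge to $\sF$ locally uniformly in $\wh\dC\setminus[-\varrho_k,\varrho_k]$.

For both transforms, the first assertion becomes false if $\varrho_k$ is replaced by a smaller number, even when finitely many indices are disregarded.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{run} with $\theta=\pi/(2k)$. Along the $\varrho_k$-regular indices the measures $\sigma_n$ are carried by $[-\varrho_k,\varrho_k]$ and their moments converge. Hence $\sigma_n\to\sigma$ weakly, and~\eqref{quad} gives the convergence. Sharpness is proved in Section~\ref{exsharp}.
\end{proof}

\begin{cor}\label{BGWtrue}
Let $x=0$. For every $\sigma$ and every real $s_{-1}$, each of $\sF_C$ and $\sF_G$ has a subsequence of diagonal Pad\'e approximants that converges to it locally uniformly in $\wh\dC\setminus[-1,1]$. If $\supp\sigma\subset[-1,\alpha]\cup[\beta,1]$ with $\alpha<0<\beta$, then for $\sF_C$ the convergence is locally uniform in $\wh\dC\setminus([-1,\alpha]\cup[\beta,1])$.
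\end{cor}

\begin{proof}
Choose indices $n_2<n_3<\dots$ such that $n_k$ is $\varrho_k$-regular. Since $\varrho_k\to1$, the first claim follows from~\eqref{quad} as above.

The polynomial $S_n$ has at most one zero in $(\alpha,\beta)$. Indeed, if $t_1,t_2$ were two such zeros, then $S_n^2/((t-t_1)(t-t_2))$ would have positive integral with respect to $\sigma$. But $S_n$ is orthogonal to all polynomials of degree less than $n$. For $\sF_C$ this one zero is $0$, so the measure $t\,d\sigma_n(t)$ in~\eqref{quad} has no mass in $(\alpha,\beta)$. This proves the second claim.
\end{proof}

\subsection{The other shifts}
Let $J$ be $3$-periodic and $\lambda\in\dR$. A {\it cycle at $\lambda$} is a $3$-periodic sequence of nonzero real numbers with
\begin{equation}\label{cycle}
\omega_{n+1}=\lambda-b_{n+1}-\frac{c_n}{\omega_n}.
\end{equation}
It is {\it attracting} if its multiplier $c_0c_1c_2/(\omega_0\omega_1\omega_2)^2$ is less than $1$. In the next lemma $\supp\sigma$ may be any compact subset of $\dR$.

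\begin{lem}\label{cycles}
Let $(\omega_n)$ be an attracting cycle at $\lambda$.
\begin{enumerate}
\item[(i)] Every solution $(\tau_n)$ of~\eqref{cycle} in $\dR\cup\{\infty\}$ satisfies $\tau_n-\omega_n\to0$, with the exception of one $3$-periodic solution.
\item[(ii)] The cycle extends to a continuous family of attracting cycles at all points near $\lambda$.
\item[(iii)] If all $\omega_n$ are positive, then $w_n(\lambda)-\omega_n\to0$ and $\supp\sigma\subset(-\infty,\lambda)$. If all $\omega_n$ are negative, then $w_n(\lambda)-\omega_n\to0$ and $\supp\sigma\subset(\lambda,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Three steps of~\eqref{cycle} define a M\"obius map that fixes $\omega_0$, and its derivative there is the multiplier. This gives (i) and, by the implicit function theorem, (ii).

Let all $\omega_n$ be positive. Then $w_0(\lambda)=\lambda-b_0>\omega_0$ and, by induction,
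\[
0<w_{n+1}(\lambda)-\omega_{n+1}=\frac{c_n(w_n(\lambda)-\omega_n)}{w_n(\lambda)\,\omega_n}
\le\frac{c_n}{\omega_n^2}\,(w_n(\lambda)-\omega_n).
\]
So $w_n(\lambda)-\omega_n\to0$. Also, all the principal minors $P_n(\lambda)$ of the symmetric form of $\lambda-J$ are positive, and therefore $\supp\sigma\subset(-\infty,\lambda]$. By (ii), the same is true for a slightly smaller $\lambda$. The negative case is symmetric.
\end{proof}

\begin{thm}\label{BGWfalse}
Let $0<|x|<1$. There are a $3$-periodic Jacobi matrix, whose measure $\sigma$ is supported in $[-1,1]$, and a number $R>1$ with the following property. For all large $n$, the approximant $\sF_C^{[n/n]}$ has a real pole outside $[-R,R]$. The same is true of $\sF_G^{[n/n]}$ for every real $s_{-1}$, with at most one exception.

These functions are holomorphic in $\wh\dC\setminus[-1,1]$, but no subsequence of their diagonal approximants converges uniformly on $\{|\lambda|\ge R\}$.
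\end{thm}

\begin{proof}
By symmetry we may take $0<x<1$. We construct $J$ together with attracting cycles at $1$, $-1$ and $x$. All sequences in the construction are $3$-periodic. For small $\delta>0$ put
\[
u_0=\frac{\delta^2}{1+x},\quad v_0=1+x+\frac{\delta^2}{1-x},\qquad
u_1=u_2=1-x+\delta,\quad v_1=v_2=\delta,
\]
and
\[
u_n^*=u_n-(1-x),\qquad v_n^*=1+x-v_n,\qquad \ell_n=u_n+v_n .
\]
Then $v_n^*-u_n^*=2-\ell_n>0$. The numbers $u_n^*$ and $v_n^*$ are both negative for $n=0$ and both positive for $n=1,2$. Define positive numbers $\alpha_n,\beta_n$ by
\[
\alpha_n+\beta_n=2-\ell_n,\qquad \frac{\beta_n}{\alpha_n}=\frac{u_{n+1}v_n^*}{v_{n+1}u_n^*},
\]
and put $\omega_n=\alpha_n+u_n^*=v_n^*-\beta_n$. Then
\begin{equation}\label{outside}
\omega_0<-\beta_0,\qquad \omega_1>\alpha_1,\qquad \omega_2>\alpha_2 .
\end{equation}
In particular, $\omega_n$ has the sign of $u_n^*$, and we may define $J$ by
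\[
c_n=\frac{u_{n+1}\alpha_n\omega_n}{u_n^*}=\frac{v_{n+1}\beta_n\omega_n}{v_n^*}>0,\qquad
b_{n+1}=x-\omega_{n+1}-\frac{c_n}{\omega_n}.
\]
Thus $(\omega_n)$ is a cycle at $x$, and
\[
\frac{c_n}{\alpha_n}-\frac{c_n}{\omega_n}=u_{n+1},\qquad
\frac{c_n}{\beta_n}+\frac{c_n}{\omega_n}=v_{n+1}.
\]
It follows that
\begin{align*}
1-b_{n+1}-\frac{c_n}{\alpha_n}&=\omega_{n+1}-u_{n+1}^*=\alpha_{n+1},\\
-1-b_{n+1}+\frac{c_n}{\beta_n}&=\omega_{n+1}-v_{n+1}^*=-\beta_{n+1}.
\end{align*}
So $(\alpha_n)$ and $(-\beta_n)$ are cycles at $1$ and $-1$.

Let $\mu_1^2$, $\mu_{-1}^2$, $\mu_x^2$ be the three multipliers, with positive $\mu_1,\mu_{-1},\mu_x$. Taking products over a period, we find
\[
\mu_1\mu_x=\prod\frac{u_n}{|u_n^*|},\qquad
\mu_{-1}\mu_x=\prod\frac{v_n}{|v_n^*|},\qquad
\mu_1\mu_{-1}=\prod\frac{\ell_n}{2-\ell_n}.
\]
As $\delta\to0$, each of these products tends to $\frac{1-x}{1+x}<1$, and hence so does each multiplier. Fix $\delta$ so small that all three cycles are attracting.

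By Lemma~\ref{cycles}(iii), $\supp\sigma\subset(-1,1)$. By Lemma~\ref{cycles}(ii), there is $R>1$ such that the cycles at $\pm R$ keep their signs and still satisfy~\eqref{outside}. By Lemma~\ref{cycles}(iii), the sequences $w_n(\pm R)$ approach these cycles. Suppose that the solution $(\tau_n)$ of~\eqref{tau} is not the exceptional solution $(\tau_n^*)$ of Lemma~\ref{cycles}(i). Then $\tau_n-\omega_n\to0$. So, for large $n$, the number $\tau_n$ is finite and lies outside $[w_n(-R),w_n(R)]$. By~\eqref{regular}, $\sF^{[n'/n']}$ has a real pole outside $[-R,R]$.

It remains to exclude $\tau_0=\tau_0^*$. For $\sF_G$ we have $\tau_0=x-b_0+1/s_{-1}$, so at most one value of $s_{-1}$ is lost. For $\sF_C$ we have $\tau_0=x-b_0$, which equals $\tau_0^*$ only if $\tau_2^*=\infty$. Two consecutive $\tau_n^*$ cannot both be infinite. Hence a cyclic shift of the coefficients of $J$, which only relabels the cycles, makes $\tau_2^*$ finite.
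\end{proof}

Corollary~\ref{BGWtrue} and Theorem~\ref{BGWfalse} together give the following classification.

\begin{cor}
Let $x\in(-1,1)$. The Pad\'e conjecture in the domain $|\lambda|>1$ holds for the Christoffel transforms of all measures on $[-1,1]$ if and only if $x=0$. The same is true for the Geronimus transforms.
\end{cor}

\begin{rem}
For $x\ne0$, Corollary~\ref{BGWtrue} applied to the interval with center $x$ and radius $1+|x|$ still gives a subsequence that converges outside that interval. We have not found the smallest interval that works for all $\sigma$. The constant $\rho_d$ of Theorem~\ref{local} comes from a compactness argument, and we do not know whether it can be chosen independently of $d$. The local form of the Pad\'e conjecture for arbitrary holomorphic functions is not settled here.
\end{rem}

\section{Examples}

\subsection{Gaps of length $d+1$}\label{exgap}
Let $T$ be the monic Chebyshev polynomial of degree $d+1$ and put $D=T'/(d+1)$. Let $G$ be the Cauchy transform of a probability measure $\mu$ with infinite support in $T([-1,1])$. Counting roots with multiplicity, we have
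\[
F(\lambda):=D(\lambda)\,G(T(\lambda))=\int\frac1{d+1}\sum_{T(t)=s}\frac1{t-\lambda}\,d\mu(s).
\]
So $F$ is the Cauchy transform of a probability measure on $[-1,1]$, and $\sF=F/D=G\circ T$ is a Darboux transform of order $d$. If $(q,p)$ is the Pad\'e pair of $G$ of index $m$, then $(q\circ T,\,p\circ T)$ belongs to $V_n$ for $m(d+1)\le n\le m(d+1)+d$. Hence only multiples of $d+1$ are normal for $\sF$, and the number $d+1$ in Theorems~\ref{window} and~\ref{local} is optimal.

\subsection{Sharpness of the constant $\sec\frac{\pi}{2k}$}\label{exsharp}
Let $x=0$, $k\ge2$ and $1<R<\varrho_k$, and let $c>0$ be small. Take the coefficients with period $k+1$, apart from $b_0$, given by
\begin{gather*}
c_0=c_k=c,\qquad c_1=\frac{R^2}2,\qquad c_j=\frac{R^2}4\quad(1<j<k),\\
b_1=\dots=b_k=0,\qquad b_{k+1}=\frac{c}{R}\bigl(1+2(-1)^k\bigr).
\end{gather*}
For $\sF_C$ put $b_0=c/R$. For $\sF_G$ put $b_0=c/R+c$ and $s_{-1}=1/c$. In both cases~\eqref{tau} shows that $(\tau_n)$ has period $k+1$, with
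\[
\tau_0=-\frac cR,\qquad \tau_1=R,\qquad \tau_j=(-1)^{j-1}\frac R2\quad(2\le j\le k).
\]
The block with indices $1,\dots,k$ is the Jacobi matrix of the Chebyshev polynomial of degree $k$ on $[-R,R]$. Its spectral radius is $R\cos\frac{\pi}{2k}<1$. The remaining entries of the symmetric form of $J$ are $O(\sqrt c)$. So $\supp\sigma\subset[-1,1]$ for small $c$, and~\eqref{order} applies.

In every period we now have $w_1(R)=R-c/w_0(R)<|\tau_1|$ and, by induction,
\[
w_{j+1}(R)=R-\frac{c_j}{w_j(R)}<R-\frac{c_j}{|\tau_j|}=|\tau_{j+1}|,\quad 1\le j<k .
\]
In the same way $-w_j(-R)<|\tau_j|$ for $1\le j\le k$. By~\eqref{regular}, each period produces $k$ consecutive approximants that have a pole outside $[-R,R]$. This completes the proof of Theorem~\ref{sharp}.

\subsection{An explicit counterexample to the Pad\'e conjecture}
Let $J$ be the $3$-periodic matrix with
\[
(b_0,b_1,b_2)=(26,0,0),\qquad (c_0,c_1,c_2)=(25,1,1).
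\]
By periodicity, $P_2F^2+(P_3+Q_2)F+Q_3=0$. Therefore
\[
F(\lambda)=\frac{\sqrt{\Delta(\lambda)^2-100}-\Delta(\lambda)-2\lambda}{2(\lambda^2-26\lambda-25)},\qquad
\Delta(\lambda)=\lambda(\lambda+1)(\lambda-27)+26,
\]
where the square root behaves like $\lambda^3$ at $\infty$. The six branch points are real. Consider the Christoffel transform $\sF=\lambda F+1$, and put
\[
\lambda_0=-\sqrt3,\qquad \lambda_1=27,\qquad \lambda_2=12-\sqrt{195}=-1.96\ldots
\]
Substitution in~\eqref{cycle} verifies the following attracting cycles:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
\lambda&\omega_0&\omega_1&\omega_2&\text{multiplier}\\ \hline
0&-25&1&-1&1/25\\
\lambda_0&-25&1-\sqrt3&(1-\sqrt3)/2&(2+\sqrt3)^2/25\\
\lambda_1&25/26&1&26&1/25\\
\lambda_2&\lambda_2-25&1/(\lambda_2+1)&-1&25(\lambda_2+1)^2/(\lambda_2-25)^2
\end{array}
\]
By Lemma~\ref{cycles}(iii), the convex hull $I$ of $\supp\sigma$ lies in $(-\sqrt3,27)$. The exceptional solution at $0$ is $(-1,25,-1/25)$, while $\tau_0=-26$. So $(\tau_n)$ approaches the cycle in the first row.

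The cycles at $0$ and at $\lambda_j$ have the same entry $\omega_j$. Hence $w_n(\lambda_j)-\tau_n\to0$ as $n\to\infty$ with $n\equiv j\pmod3$. Since $w_n'\ge1$ on $\dR\setminus I$, the approximant $\sF^{[n/n]}$ has a pole that tends to $\lambda_j$ along this residue class. The function $\sF$ is holomorphic outside the closed disc with diameter $I$, and all three points $\lambda_j$ lie outside that disc. Every subsequence of the diagonal approximants therefore fails to converge uniformly near one of the points $-\sqrt3$, $27$, $12-\sqrt{195}$.

\end{document}
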